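\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Kn}{K_{2n-2}^{(n)}}
\newcommand{\Hdr}{H_{\textup{dR}}}
\newcommand{\reg}{\operatorname{reg}_p}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\ub}{\bar u}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
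\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The image of the syntomic regulator for modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a modular curve of level prime to $p$, or an elliptic curve over
$\Q$ with good reduction at $p$, and let $K$ be a finite abelian extension of
$\Q_p$. We prove that the syntomic regulator on $K_{2n-2}^{(n)}(C_K)$ has dense
image in de Rham cohomology for every $n\ge2$. It follows that
$\mathrm{CH}^n(C_K,2n-3)$ has finite torsion. The main step is a closing lemma
for modular symbols. It shows that a non-critical $p$-adic $L$-value can be made
non-zero by twisting with a Dirichlet character that is trivial at $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and $C/K$ a smooth, projective,
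geometrically connected curve. For $n\ge2$, let $\Kn(C)$ be the part of
$K_{2n-2}(C)\otimes\Q$ of Adams weight $n$. The \'etale Chern character gives a map
\begin{equation}\label{rn}
 r_n:\Kn(C)\otimes\Q_p\to H^2(C,\Q_p(n))\cong H^1\bigl(K,H^1(\bar C,\Q_p(n))\bigr).
\end{equation}
If $C$ has good reduction, the Bloch--Kato exponential identifies the target
with $\Hdr^1(C/K)$, and $r_n$ becomes the syntomic regulator $\reg$
\cite[\S9]{Bes}. For $n=3$, Besser and de Jeu \cite{BdJ} express
$\reg(\beta)\cup\omega$ through Coleman integrals when $\beta$ comes from a
polylogarithmic complex. Such formulas do not tell us how large the image of
$\reg$ is, or even whether it is non-zero.

The surjectivity of \eqref{rn} is the local form of a question that goes back to
Jannsen \cite{Jan} and Bloch and Kato \cite{BK}. Asakura \cite{Asa} proved it for
$n=2$ when $C$ is a Tate curve and $K/\Q_p$ is abelian. Its analogue for $K_1$ of
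generic surfaces is false \cite{AS}. For $n\ge3$ we know of no earlier
surjectivity theorem for curves of positive genus. We shall prove one, in all
weights, for the following curves.

\begin{notation}
Let $X/\Q$ be a modular curve. We say that $C$ \emph{belongs to} $X$ if the
Jacobian of $C$ is a quotient of a power of the Jacobian of $X_K$. For example,
an elliptic curve over $\Q$ of conductor $N$ belongs to $X_1(N)$.
\end{notation}

\begin{theorem}\label{main1}
Let $K/\Q_p$ be abelian, and let $C$ belong to $X_1(N)$ with $p\nmid N$. Then
$r_n$ is surjective for every $n\ge2$. In particular, if $C$ has good reduction,
then
\[ \reg:\Kn(C)\to\Hdr^1(C/K) \]
has dense image.
\end{theorem}

Here $p=2$, complex multiplication and reducible residual representations are
all allowed. For $n=3$ the theorem shows that the function
$\beta\mapsto\reg(\beta)\cup\omega$ on $K_4^{(3)}(C)$ studied in \cite{BdJ} has
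dense image in $K$ for every non-zero class $\omega$.

\begin{corollary}\label{torsion}
Let $C/K$ be as in Theorem~\ref{main1}, with good reduction. Then the torsion
subgroup of the higher Chow group $\mathrm{CH}^n(C,2n-3)$ is finite for every
$n\ge2$.
\end{corollary}

The new part of this is the $p$-primary part. For the structure of such groups
away from $p$, see \cite{GKR,HS}. With bad reduction we obtain the following.

\begin{theorem}\label{main2}
Let $K/\Q_p$ be abelian.
\begin{enumerate}
\item If $C$ belongs to the modular curve of level $\Gamma_1(N)\cap\Gamma_0(p)$,
with $p\nmid N$, then $r_n$ is surjective for every $n\ge3$.
\item If $C$ belongs to $X_1(N)$, with $N$ arbitrary, then $r_n$ is surjective
for all but finitely many $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the classical case, Beilinson \cite{Bei} showed that his elements span the
target of the real regulator of a modular curve. Two things go wrong
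$p$-adically. First, for a curve of genus $g$ over $\Q$ the target has dimension
$2g$, while the integral $K$-group over $\Q$ should have rank only $g$. So one
must use number fields in which $p$ splits. Second, $L(f,n)\ne0$ because of the
Euler product, but the non-vanishing of the corresponding $p$-adic $L$-value is
an open problem.
\end{remark}

The next theorem deals with the second difficulty.

\begin{notation}\label{forms}
Let $p\nmid N$, and let $f=\sum a_kq^k$ be a newform of weight two and level $N$
or $Np$, whose character $\epsilon$ is defined modulo $N$. If the level is $N$,
let $\alpha$ be a root of $X^2-a_pX+\epsilon(p)p$ of $p$-adic valuation less than
$1$. If the level is $Np$, let $\alpha=a_p$. For a character $\kappa$ of $\Z_p^*$
we write $L_p(f,\alpha,\kappa)$ for the integral of $\kappa$ against the
distribution of \cite{MTT}. For a Dirichlet character $\psi$, we let $f_\psi$ be
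the newform with eigenvalues $\psi(\ell)a_\ell$ at almost all primes $\ell$.
\end{notation}

\begin{theorem}\label{main3}
Let $\kappa(x)=x^s\theta(x)$, where $s$ is a non-zero integer and $\theta$ has
finite order. There is a Dirichlet character $\psi$, of conductor prime to $p$
and with $\psi(p)=1$, such that $L_p(f_\psi,\alpha,\kappa)\ne0$.
\end{theorem}

\begin{remark}
Non-vanishing modulo $p$ of \emph{some} Dirichlet twist goes back to Ash and
Stevens \cite{AshS}; see also \cite{LS}. Their method does not control $\psi(p)$.
Prescribing it means summing modular symbols over a periodic orbit of
multiplication by $p$ on $\Q/\Z$, as in the periods of Darmon \cite{Dar}. We view
these orbits inside the dual of a Banach representation of $\GL_2(\Q_p)$, in the
spirit of Emerton \cite{Eme}, and argue by analogy with Liv\v sic's theorem on
periodic orbits \cite{Liv}. The new ingredient is Proposition~\ref{closing}. It
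rests on the braid relation in $\SL_2(\Z)$, and computes the limit of the orbit
sums of $r+b/(1-p^J)$.
\end{remark}

Theorem~\ref{main3} and Kato's work \cite{Kat} give one non-zero class. In
Section~\ref{sec:recip} we show that the Euler system through this class then
fills the local cohomology. For large Galois image this is close to the
vanishing of Kolyvagin systems of core rank zero \cite{MR}. Our proof uses a
triple Massey product, related to the pairings of \cite{MT}, and needs no
assumption on the image.

Our elements are defined over abelian number fields, so the method does not reach
non-abelian $K$. Nor does it prove that $L_p(f,\alpha,\kappa)$ itself is non-zero.
We expect the following, but do not prove it.

\begin{conjecture}
If $C$ can be defined over a number field, then $r_n$ is surjective for every
$K$ and every $n\ge2$.
\end{conjecture}

\begin{notation}
We fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$, and normalize the
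valuation by $v(p)=1$. The coefficient field $L\subset\bar\Q_p$ is finite over
$\Q_p$ and is enlarged when necessary. Its ring of integers is $\OO$, with
uniformizer $\varpi$. All newforms are cuspidal of weight two. For a newform $f$
we let $\bar f$ be its complex conjugate, and $V(f)$ the two-dimensional
representation of $G_\Q$ over $L$ attached to it in \cite{Kat}. It occurs in $H^1$
of the modular curve. It is odd and absolutely irreducible \cite{Rib}, and has
distinct Hodge--Tate weights.
\end{notation}

The proofs are organized around the following diagram, in which $F\subset K$ is a
number field and $X$ is a modular curve.
\begin{equation}\label{diagram}
\begin{split}
\xymatrix{
\Kn(X_F)\otimes L\ar[r]^-{r_n}\ar[d] & H^1(F,H^1(\bar X,L)(n))\ar[d]\\
\Kn(X_K)\otimes L\ar[r]^-{r_n} & H^1(K,H^1(\bar X,L)(n))
}
\end{split}
\end{equation}
Section~\ref{sec:K} produces elements in the image of the top map.
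Sections~\ref{sec:local} and~\ref{sec:global} prove Theorem~\ref{main3}, which
shows that some of them are non-zero. Section~\ref{sec:recip} studies the
right-hand map, and Section~\ref{sec:end} combines these results.

\section{$K$-theory}\label{sec:K}

\subsection{Motivic classes}
Fix $n\ge2$. The map $r_n$ is defined in the same way over a number field.

\begin{definition}
Let $F$ be a number field and $W$ a representation of $G_F$ over $L$. A class in
$H^1(F,W(n))$ is \emph{motivic} if it is a sum of classes $h(r_n(\beta))$. Here
$\beta\in\Kn(X)$ for a smooth projective curve $X/F$, not necessarily
geometrically connected, and $h:H^1(\bar X,\Q_p)\to W$ is $\Q_p$-linear and
$G_F$-equivariant.
\end{definition}

\begin{lemma}\label{motivic}
Equivariant maps, restriction, corestriction and Galois conjugation preserve
motivic classes. If $W=H^1(\bar X,L)$ for a smooth projective curve $X/F$, then
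the motivic classes form the $L$-span of $r_n(\Kn(X))$.
\end{lemma}

\begin{proof}
For corestriction, regard a curve over $F$ as a curve over the subfield. The
other compatibilities are clear. By Faltings' theorem \cite{Fal}, every
equivariant map $H^1(\bar X',\Q_p)\to H^1(\bar X,L)$ is an $L$-linear combination
of maps induced by divisors on $X'\times X$. These act on $K$-theory, compatibly
with $r_n$.
\end{proof}

\subsection{Kato's elements}
Let $f$ be a newform of any level $N$, let $\theta$ be a Dirichlet character of
$p$-power conductor, and put
\begin{equation}\label{V}
 V=V(f)(n)\otimes\theta .
\end{equation}
Kato constructs Euler systems for $V(f)(n)$, depending on auxiliary choices
\cite[(8.1.3) and Example~13.3]{Kat}. Twist one of them by $\theta$. This gives a
stable lattice $T\subset V$, a finite set $S$ of primes containing those dividing
$Np$, and classes
\[ z\in H^1(\Q,T),\qquad z_q\in H^1(\Q(\mu_q),T)\quad(q\notin S\text{ prime}). \]
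We call these a \emph{Kato system} for $V$, and call the system \emph{non-zero} if
$z\ne0$ in $H^1(\Q,V)$. We use the following results of Kato.
\begin{enumerate}
\item[(K1)] The classes are unramified outside $p$, and $\cores z_q=P_qz$. Here
$P_q=\det(1-\Fr_q^{-1}\mid V^*(1))$, with $\Fr_q$ the arithmetic Frobenius
\cite[Proposition~8.12]{Kat}.
\item[(K2)] For fixed $f$ and $\theta$, there is a non-zero Kato system for all
but finitely many $n$ \cite[Theorems~12.4--12.6]{Kat}.
\item[(K3)] If $(\bar f,\alpha)$ is as in Notation~\ref{forms} and
$L_p(\bar f,\alpha,x^{1-n}\theta^{-1})\ne0$, then there is a non-zero Kato system
\cite[Theorems~12.6 and~16.6]{Kat}.
\end{enumerate}
Kato states the last two for the cyclotomic Iwasawa cohomology $\mathbf H^1$ of
$V(f)$. It has rank one, his elements generate a submodule with torsion quotient,
and Perrin-Riou's map sends an element of that submodule to the $p$-adic
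$L$-function. The forms above follow because $\mathbf H^1/\mathfrak p\mathbf H^1$
injects into $H^1(\Q,V)$, where $\mathfrak p$ is the principal prime ideal
corresponding to the twist \eqref{V}.

The next result is essentially due to Gealy \cite{Gea} and Kings \cite{Kin}. We
derive the form we need.

\begin{proposition}\label{katomotivic}
The classes $z$ and $z_q$ are motivic.
\end{proposition}

\begin{proof}
Put $k=n-2$. Let $Y=Y(M,M')$, with $p\mid M\mid M'$, be Kato's modular curve. Let
$E\to Y$ be the universal elliptic curve, with its sections $e,e'$ of orders
$M,M'$, and let $\mathcal H$ be its $p$-adic Tate module. Since $p$ divides $M$ and
$M'$, the cover $Y(Mp^j,M'p^j)$ is the fibre product over $Y$ of
$\{x:p^jx=e\}$ and $\{x':p^jx'=e'\}$. Kato's basic class in $H^2(Y,\Z_p(n))$ is,
modulo $p^j$ and up to sign, the trace from this cover of
\[ {}_cg(x)\cup{}_dg(x')\otimes\langle Mx,M'x'\rangle^{\otimes k}; \]
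see \cite[\S8.4]{Kat}. Here ${}_cg$ and ${}_dg$ are the Kummer classes of Siegel units
and $\langle\ ,\ \rangle$ is the Weil pairing. So it is the cup product of two
classes in $H^1(Y,\mathcal H^{\otimes k}(1))$, contracted by the Weil pairing. The
first is the limit of the traces of ${}_cg(x)\otimes(Mx)^{\otimes k}$, and the
second is formed in the same way from $x'$.

By \cite[Theorem~4.7.1]{Kin} (see also \cite[Theorem~4.4.4]{KLZ}), each of these
two classes is the realization of a rational combination of Beilinson's
Eisenstein symbols in $K_{k+1}^{(k+1)}(E^k)$. Multiplying these and pushing
forward to $Y$, we see that the basic class comes from $\Kn(Y)$.

The Euler system is obtained from basic classes by pushing forward along finite
maps to $Y_1(N)_{\Q(\mu_m)}$ and projecting to $V(f)$. By Lemma~\ref{motivic} it is
now enough to show that any $\beta\in\Kn(Y_1(N)_F)$ has motivic image in
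$H^1(F,V(f)(n))$, and we may assume that the cusps are $F$-rational. The residues
$\beta_y\in K_{2n-3}^{(n-1)}(F)$ of $\beta$ at the cusps add up to zero. By the
Manin--Drinfeld theorem there are $u_y\in\OO(Y_1(N)_F)^*\otimes\Q$ with divisor
$(y)-(\infty)$. For the right sign, $\beta\pm\sum_yu_y\cup\beta_y$ has no residues,
so it extends to $X_1(N)_F$. The class of $u_y\cup\beta_y$ in $H^1(F,V(f)(n))$
factors through an equivariant map $\Q_p(n-1)\to V(f)(n)$. That map is zero
because the weights differ.
\end{proof}

\subsection{Two elements of the Galois group}

\begin{lemma}\label{tau}
Let $V$ be as in \eqref{V}, with $n$ any integer, and let $S$ be a finite set of
primes.
\begin{enumerate}
\item There are $\sigma\in G_\Q$ and an integer $a>1$ such that $\sigma$ acts as
$a^2$ on $\Z_p(1)$ and as $a^{2n-1}$ on $V$.
\item There is $\tau\in G_\Q$ that fixes $\mu_{Np^\infty}$ and all $p$-power roots
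of the primes in $S$, and has no eigenvalue $1$ on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bogomolov \cite{Bog}, the Galois image on the $p$-adic Tate module of an
abelian variety over a number field contains an open group of scalars. Applying
this to $J_1(N)$ over the field cut out by $\theta$ gives (1).

Let $G_1$ be the subgroup fixing $\mu_{Np^\infty}$. On it $\det V$ has finite
order. We claim that some $h\in G_1$ has no root of unity as an eigenvalue.
Otherwise both eigenvalues of every $h\in G_1$ are roots of unity. Then the open
subgroup $G_1'$ of $G_1$ acting trivially on $T/p^2T$ acts unipotently. It is
normal in $G_\Q$ and $V$ is irreducible, so it acts trivially. But $G_1'$ and
$\sigma$ topologically generate an open subgroup of $G_\Q$, which then acts by
scalars. This is impossible, as the Hodge--Tate weights are distinct.

Put $\tau=h^{a^2}(\sigma h\sigma^{-1})^{-1}\in G_1$. It acts on $V$ as $h^{a^2-1}$.
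It is killed by the Kummer homomorphism $G_1\to\Z_p(1)^S$, because that
homomorphism is $G_\Q$-equivariant.
\end{proof}

\section{Periodic orbits, local theory}\label{sec:local}

In this section and the next, $f$, $\alpha$ and $\kappa$ are as in
Theorem~\ref{main3}. We assume that $f$ has level $N$. The changes for level $Np$
are given at the end of Section~\ref{sec:global}. In $G=\GL_2(\Q_p)$ we write
\[ u(b)=\mat1b01,\qquad \ub(b)=\mat10b1,\qquad t(b)=\mat b001,\qquad w=\mat0{-1}10, \]
and we abbreviate $u=u(1)$, $\ub=\ub(1)$ and $t=t(p)$.

Let $\mathcal M$ be the $\OO$-module generated by the lattices
$\Lambda\subset\Q_p^2$, subject to
\begin{equation}\label{relations}
 [p\Lambda]=\epsilon(p)[\Lambda],\qquad
 \sum_{[\Lambda:\Lambda']=p}[\Lambda']=a_p[\Lambda].
\end{equation}
For a disc $U=a+p^j\Z_p$ let $\Lambda_U=u(a)t^j\Z_p^2$. These lattices represent
the vertices of the Bruhat--Tits tree. Take $\Z_p$ as the root, and for each
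vertex mark one neighbour further from the root. For the root itself mark
$p\Z_p$. The relations \eqref{relations} eliminate exactly the marked vertices, so
$\mathcal M$ is free on the others.

Let $\Pi$ be the $\varpi$-adic completion of $\mathcal M$, tensored with $L$. Its
dual $\EE$ is the space of bounded functions $\phi$ on lattices that respect
\eqref{relations}, with $(g\phi)(\Lambda)=\phi(g^{-1}\Lambda)$. We write $\phi(U)$
for $\phi(\Lambda_U)$, and regard elements of $\Pi$ as linear forms on $\EE$.

\begin{lemma}\label{irred}
The only closed $G$-stable subspaces of $\Pi$ are $0$ and $\Pi$.
\end{lemma}

\begin{proof}
Up to an unramified twist, $\mathcal M/\varpi$ is the quotient of the compact
induction of the trivial representation of $\Q_p^*\GL_2(\Z_p)$ on which the
spherical Hecke operator acts by a given scalar. By Barthel--Livn\'e \cite{BL}
and Breuil \cite{Bre}, it is either irreducible or has exactly one non-zero proper
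subrepresentation, which has codimension one.

Reducing unit balls modulo $\varpi$, we see that a non-zero proper closed stable
subspace of $\Pi$ has codimension one. It gives a non-zero $\phi\in\EE$ on which
$G$ acts by a character, necessarily an unramified character of the determinant.
Then \eqref{relations} gives $a_p^2=(p+1)^2\epsilon(p)$. This contradicts the Weil
bound $|a_p|\le2\sqrt p$.
\end{proof}

For $\phi\in\EE$ put
\[ \mu_\phi(a+p^j\Z_p)=\alpha^{-j}\phi(a+p^j\Z_p)
   -\epsilon(p)\alpha^{-j-1}\phi(a+p^{j-1}\Z_p). \]
By \eqref{relations} this is a distribution on $\Q_p$. Since $v(\alpha)<1$, the
Riemann sums of a compactly supported locally analytic function converge,
uniformly for $\|\phi\|\le1$. Hence
\[ \lambda(\phi)=\int_{\Z_p^*}\kappa\,d\mu_\phi \]
defines an element $\lambda$ of $\Pi$. In particular
\begin{equation}\label{delta}
 \delta(i)=\sup_{g\equiv1\bmod p^i}\|\lambda\circ g-\lambda\|\longrightarrow0
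 \quad\text{as }i\to\infty .
\end{equation}

We need two transformation rules. If $g=u(a)t(b)$, then $g\Lambda_U=\Lambda_{gU}$, so
\begin{equation}\label{affine}
 \mu_{g\phi}=\alpha^{-v(b)}g_*\mu_\phi .
\end{equation}
Thus $\lambda\circ t(b)=\kappa(b)\lambda$ for $b\in\Z_p^*$. We extend $\kappa$ to
$\Q_p^*$ by $\kappa(p)=\alpha$, and then
\begin{equation}\label{shell}
 \lambda(t^j\phi)=\int_{p^{-j}\Z_p^*}\kappa\,d\mu_\phi .
\end{equation}
Next let $g=\mat{*}{*}cd\in\SL_2(\Z)$, and let $B$ be a disc not containing
$g^{-1}\infty$. Then $e=v(cx+d)$ is constant on $B$. For a disc
$U=a+p^j\Z_p\subset B$ we have $gU=ga+p^{j-2e}\Z_p$ and
$g\Lambda_U=p^e\Lambda_{gU}$. Say that $\phi$ \emph{lives inside} $B$ if
$\phi(U)=0$ unless $U\subsetneq B$. In that case $\mu_\phi$ is supported on $B$, and
\begin{equation}\label{moebius}
 \mu_{g\phi}=\rho^e\,g_*\mu_\phi,\qquad\text{where }\rho=\alpha^2/\epsilon(p).
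\end{equation}

Now consider the element
\[ \Xi=u^{-1}-u^{-1}\ub-1-\ub u^{-1}+\ub+w \]
of the group ring of $\SL_2(\Z)$. The braid relation
$u^{-1}\ub u^{-1}=w=\ub u^{-1}\ub$ gives it two factorizations,
\begin{equation}\label{braid}
 \Xi=(u^{-1}-1)(1-\ub+\ub u^{-1})=(1-\ub)(u^{-1}-1-u^{-1}\ub).
\end{equation}

\begin{proposition}\label{localprop}
The series $\lambda_\Xi=\sum_{j\in\Z}\lambda\circ t^j\,\Xi$ converges in $\Pi$, and
$\lambda_\Xi\ne0$.
\end{proposition}

\begin{proof}
We have $t^jut^{-j}=u(p^j)$ and $t^j\ub t^{-j}=\ub(p^{-j})$. Use the first
factorization in \eqref{braid} for $j>0$ and the second for $j<0$. This bounds the
norm of the $j$-th term by $\delta(|j|)$, so the series converges.

Write $\kappa(x)=x^s\xi(x)$ on $\Q_p^*$. The character $\xi$ is locally constant,
and $\xi(p)=\alpha p^{-s}$. The six matrices $g$ in $\Xi$ send $x$ to
\[ x-1,\qquad \frac{-1}{x+1},\qquad x,\qquad \frac{x-1}{x},\qquad
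   \frac{x}{x+1},\qquad \frac{-1}{x}. \]
Let $x_0\in\Q_p\setminus\{0,\pm1\}$. Choose a disc $B$ around $x_0$ that avoids
$0,\pm1$ and on which all $\xi(gx)$ are constant. If $\phi$ lives inside $B$, then
\eqref{shell} and \eqref{moebius} give
\[ \lambda_\Xi(\phi)=\int_BR\,d\mu_\phi,\qquad
   R(x)=\sum_g\pm\rho^{e_g}\xi(gx_0)(gx)^s, \]
with the signs as in $\Xi$.

We choose $x_0$ so that the rational function $R$ is not a polynomial. If $s>0$,
take $x_0=-p$. Only the second and fifth terms have a pole at $-1$, and the
coefficient of $(x+1)^{-s}$ is a non-zero multiple of $\xi(p)-1$. If $s<0$, take
$x_0=p^2-1$. Only the third and fifth terms have a pole at $0$, and the
coefficient of $x^s$ is $\xi(x_0)\bigl(\rho^2\xi(p)^{-2}-1\bigr)$. Neither
coefficient is zero, because the algebraic numbers $\xi(p)=\alpha p^{-s}$ and
$\rho/\xi(p)=\alpha p^s/\epsilon(p)$ do not have complex absolute value $1$.

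Let $\phi^0\in\EE$ take the value $1$ at $1+p\Z_p$ and the value $0$ at all other
unmarked vertices. It lives inside $\Z_p$, and $\mu_{\phi^0}\ne0$. Polynomials are
dense in the locally analytic functions on $\Z_p$, so some moment
$m_k=\int x^k\,d\mu_{\phi^0}$ is non-zero. Suppose that $\lambda_\Xi=0$. Evaluating
it on $u(a)t(b)\phi^0$ and using \eqref{affine}, we find
\[ \sum_{i\ge0}\frac{R^{(i)}(a)}{i!}\,m_i\,b^i=0 \]
for all $a\in B$ and all sufficiently small $b\ne0$. So $R^{(k)}$ vanishes on $B$,
and $R$ is a polynomial. This is a contradiction.
\end{proof}

\section{Periodic orbits, global theory}\label{sec:global}

For $x,y\in\PP^1(\Q)$ let $\{x,y\}$ be the divisor $(y)-(x)$. Divide the plus and
minus parts of $\int_x^yf\,dz$ by periods $\Omega^\pm$ that make them algebraic,
and let $[x,y]$ be their sum. This extends to a non-zero homomorphism
$D\mapsto[D]$ on divisors of degree zero. Its image is finitely generated, and we
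scale the periods so that it lies in $\OO$.

Let $\Gamma$ be the group of matrices over $\Z[1/p]$ with determinant in $p^\Z$
and bottom row congruent to $(0,1)$ modulo $N$. It acts transitively on lattices,
and the stabilizer of $\Z_p^2$ is $\Gamma_1(N)$. Define
\[ \phi_D(g\Z_p^2)=[g^{-1}D]\qquad(g\in\Gamma). \]
The relations \eqref{relations} hold for $\phi_D$ because $f$ has character
$\epsilon$ and $T_p$-eigenvalue $a_p$. So $\phi_D\in\EE$, and
$\phi_{\gamma D}=\gamma\phi_D$ for $\gamma\in\Gamma$. For $y\in\Q$ put
\[ \phi_y=u(-y)\,\phi_{\{\infty,y\}} . \]
This depends only on $y$ modulo $\Z[1/p]$, and $t\phi_y=\phi_{py}$. For integers
$b,m$ with $p\nmid m$, and $a\in\Z[1/p]$, it follows that
\begin{equation}\label{explicit}
 \phi_{b/m}(a+p^j\Z_p)=[\infty,\,b'/m-a/p^j],\qquad p^jb'\equiv b\pmod m .
\end{equation}
In particular $\lambda(\phi_0)=\kappa(-1)L_p(f,\alpha,\kappa)$.

Call $\phi$ \emph{periodic} if $t^J\phi=\phi$ for some $J\ge1$. In that case put
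\[ \Sigma_J(\phi)=\sum_{j\bmod J}\lambda(t^j\phi). \]

\begin{lemma}\label{periodic}
If $h\in\GL_2(\Q)$ and $hD=\pm\{0,\infty\}$, then $h\phi_D$ is periodic.
\end{lemma}

\begin{proof}
The matrix $h^{-1}t^Jh=1+(p^J-1)h^{-1}\mat1000h$ fixes $D$. It lies in $\Gamma$
when $J$ is sufficiently divisible.
\end{proof}

We come to the closing lemma. The orbit that it describes stays close to a fixed
periodic orbit except for one excursion, and only the excursion contributes in
the limit.

\begin{proposition}\label{closing}
Let $r\in\Z_{(p)}$, and let $b$ be an integer prime to $p$. Put $b_J=b/(1-p^J)$
and $y_J=r+b_J$, and let $J$ run through the factorials. Then
$(p^J-1)y_J\in\Z$ for large $J$, and
\[ \lim_J\Sigma_J(\phi_{y_J})=\kappa(b)\,\lambda_\Xi\bigl(t(b)^{-1}\phi_r\bigr). \]
\end{proposition}

\begin{proof}
Any given integer prime to $p$ divides $p^J-1$ for large $J$. This proves the
first claim. It also shows that $\gamma=u(r)\ub(1/b_J)u(-r)$ lies in $\Gamma$ for
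large $J$. This matrix fixes $r$ and sends $\infty$ to $y_J$, so
$\{\infty,y_J\}=(1-\gamma)\{\infty,r\}$. Put $\phi=t(b)^{-1}\phi_r$ and
$A=u^{-1}-u^{-1}\ub$. Then
\[ \phi_{y_J}=u(-b_J)\bigl(1-\ub(1/b_J)\bigr)\phi_r=t(b_J)\,A\,t(1-p^J)\,\phi . \]
If $g\in\SL_2(\Z)$ and $|j|\le J/2$, the conjugate of $t(1-p^J)$ by $t^jg$ is
congruent to $1$ modulo $p^{J/2}$. By \eqref{delta},
\begin{equation}\label{window}
 \Bigl|\,\kappa(b_J)^{-1}\Sigma_J(\phi_{y_J})
 -\sum_{-J/2\le j<J/2}\lambda(t^jA\phi)\Bigr|\le\delta(J/2).
\end{equation}
By the definition of $\Xi$ we have $A\phi=\Xi\phi+\phi'$, where
\[ \phi'=\phi+\ub(u^{-1}-1)\phi-w\phi . \]
Let $h=t(b)^{-1}u(-r)$. Since $u^{-1}h=hu(-b)$ and $u(-b)\in\Gamma$, we get
\[ \phi'=h\,\phi_{\{\infty,r\}}+\ub h\,\phi_{\{r,r-b\}}-wh\,\phi_{\{\infty,r\}} . \]
The matrix $\ub h$ sends $r$ to $0$ and $r-b$ to $\infty$. So Lemma~\ref{periodic}
applies to all three terms, and $\phi'$ has a period $J_0$ independent of $J$.

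The contribution of $\phi'$ to the sum in \eqref{window} is therefore
$(J/J_0)\Sigma_{J_0}(\phi')$, which tends to $0$ $p$-adically. The contribution of
$\Xi\phi$ tends to $\lambda_\Xi(\phi)$, and $\kappa(b_J)$ tends to $\kappa(b)$.
\end{proof}

The next lemma is a form of the arguments of Manin--Drinfeld and Ash--Stevens.

\begin{lemma}\label{density}
If $\lambda'\in\Pi$ kills $\phi_r$ for all $r\in\Z_{(p)}$, then it kills every
$\phi_D$.
\end{lemma}

\begin{proof}
We may assume that $\|\lambda'\|\le1$. Fix $k\ge1$. Modulo $p^k$, the form
$\lambda'$ is a combination of evaluations at finitely many lattices $g_i\Z_p^2$,
with $g_i\in\Gamma$. Choose $e\ge1$ such that all matrices congruent to $1$
modulo $p^e$ fix these lattices, and put $M=Np^e$. Then
$\Phi(D)=\lambda'(\phi_D)\bmod p^k$ is invariant under $\Gamma(M)$.

For $r\in p^e\Z_{(p)}$ we have $\Phi\{\infty,r\}\equiv\lambda'(\phi_r)=0$. Hence
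$\Phi\{0,\gamma0\}=0$ for $\gamma\in\Gamma(M)$. By invariance,
$\Phi\{x,\gamma x\}=0$ for all $x$, so $\Phi$ factors through divisors on the cusps
of $X(M)$. Let $\ell\equiv1\bmod M$ be prime. The Hecke operator $T_\ell$ of level
$\Gamma(M)$ acts on these cusps as $1+\ell$. It acts on each symbol
$D\mapsto[g_i^{-1}D]$, hence on $\Phi$, as $a_\ell$. So $(1-a_\ell+\ell)\Phi=0$.

Take $\tau$ as in Lemma~\ref{tau} for $V(f)$. By Chebotarev's theorem we can choose
$\ell\equiv1\bmod M$ with $1-a_\ell+\ell\equiv\det(1-\tau^{-1}\mid V(f))\bmod p^k$.
This determinant is non-zero and independent of $k$. Now let $k$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We first show that $\Sigma_J(\phi_y)\ne0$ for some $y$ and $J$ with
$(p^J-1)y\in\Z$. Suppose not. By Proposition~\ref{closing} and
Lemma~\ref{density}, we have $\lambda_\Xi(g\phi_D)=0$ for all $D$ whenever
$g\in t(b)^{-1}\Gamma$ for an integer $b$ prime to $p$. By strong approximation
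such $g$ are dense in $G$, so the same holds for all $g\in G$. By
Proposition~\ref{localprop} and Lemma~\ref{irred}, the forms $\lambda_\Xi\circ g$
span a dense subspace of $\Pi$. Hence all $\phi_D$ vanish, which is false.

Let $m$ be the denominator of such a $y$. The function
$b\mapsto\lambda(\phi_{b/m})$ on $(\Z/m)^*$ has non-zero sum over a coset of the
subgroup generated by $p$. So there is a character $\psi$ modulo $m$ with
\begin{equation}\label{fourier}
 \psi(p)=1\quad\text{and}\quad\sum_b\bar\psi(b)\lambda(\phi_{b/m})\ne0 .
\end{equation}

It remains to compare this sum with the $p$-adic $L$-function of $f_\psi$. The cusp
form $\sum_b\bar\psi(b)f(z+b/m)$ on $\Gamma_1(Nm^2)$ has $T_\ell$-eigenvalue
$\psi(\ell)a_\ell$ for $\ell\nmid Nm$. By the theory of newforms it is a
combination of forms $f_\psi(dz)$ with $p\nmid d$. So the function
$x\mapsto\sum_b\bar\psi(b)[\infty,x+b/m]$ is a linear combination of functions
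$x\mapsto[\infty,dx]_{f_\psi}$, for integers $d$ of either sign prime to $p$. All
these functions have algebraic values, so we may take the coefficients $c_d$ to be
algebraic. Since $\psi(p)=1$, the forms $f$ and $f_\psi$ give the same space $\EE$,
and \eqref{explicit} yields
\[ \sum_b\bar\psi(b)\phi_{b/m}=\sum_dc_d\,t(d)^{-1}\phi_0^{f_\psi}. \]
Hence the sum in \eqref{fourier} is a multiple of $L_p(f_\psi,\alpha,\kappa)$. This
proves the theorem for level $N$.

Now let $f$ have level $Np$, so that $\alpha^2=\epsilon(p)$. Let $\Pi$ be the space
of continuous functions on $\PP^1(\Q_p)$ modulo constants. Then $\EE$ is the space
of bounded measures of total mass zero. Put $g\phi=\alpha^{-v(\det g)}g_*\phi$, and
let $\mu_\phi$ be the restriction of $\phi$ to $\Q_p$. Lemma~\ref{irred} holds
because the Steinberg representation modulo $\varpi$ is irreducible \cite{BL}. The
formulas \eqref{affine}--\eqref{moebius} hold with $\rho=1$, where ``lives inside
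$B$'' now means ``is supported on $B$''. The proof of Proposition~\ref{localprop}
applies, with $\phi^0$ the difference of the Dirac measures at $1$ and $0$.

With $\Gamma$ as before, define $\phi_D$ on the discs of $\PP^1(\Q_p)$ by
\[ \phi_D(g\Z_p)=\alpha^{-v(\det g)}[g^{-1}D]\qquad(g\in\Gamma), \]
as in \cite{Dar}. This is well defined because $\alpha^2=\epsilon(p)$. It is a
measure of mass zero because $U_pf=\alpha f$ and $f$ is new at $p$. The right-hand
side of \eqref{explicit} acquires a factor $\alpha^{-j}$. In the last step the
level is $Npm^2$, and $p\nmid d$ still holds because $p$ divides the level of
$f_\psi$. The rest of this section is unchanged.
\end{proof}

\section{A reciprocity law}\label{sec:recip}

Let $V$ be as in \eqref{V}, with $f$ of any level and $n\ge2$, and fix a non-zero
Kato system. Let $G_S$ be the Galois group of the maximal extension of $\Q$
unramified outside $S$ and $\infty$. Call a subfield $F$ of some $\Q(\mu_q)$, with
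$q\notin S$, \emph{split} if all primes of $S$ split completely in it. For such $F$
let $z_F\in H^1(F,T)$ be the corestriction of $z_q$.

For $\ell\in S$, let $Z_\ell\subset H^1(\Q_\ell,V)$ be the span of the
localizations of $z$ and of all conjugates of all $z_F$ with $F$ split. We have
$H^0(\Q_\ell,V)=0$, because of the Frobenius weights if $\ell\ne p$ and the
Hodge--Tate weights if $\ell=p$. So for $\ell\ne p$ there are no non-zero
unramified classes, and $Z_\ell=0$ by (K1).

\begin{proposition}\label{recip}
If $c\in H^1(G_S,V^*(1))$ is orthogonal to $Z_p$ under local Tate duality, then
$c=0$.
\end{proposition}

\begin{proof}
Suppose that $c\ne0$, and take $\sigma$ and $\tau$ as in Lemma~\ref{tau}. Then
$\tau-1$ is invertible on $V$ and on $V^*(1)$. After multiplying $c$ and the Kato
system by a power of $p$, we may represent $z$ and $c$ by cocycles on $G_S$, with
values in $T$ and $T^*(1)$, such that
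\[ z(\tau)=0,\qquad c(\tau)=0 . \]
Since $\Z[1/S]$ has trivial class group, a class in $H^2(G_S,\OO(1))$ is determined
by its local invariants at the primes in $S$. Those of $z\cup c$ vanish. So there
is a continuous cochain $\beta:G_S\to\OO(1)$ with $d\beta=z\cup c$.

\emph{Step 1: we may assume that $\beta(\tau)\ne0$.} Let $H\subset G_S$ be the
kernel of the action on $V\oplus\Q_p(1)$. The element $\sigma$ is central in
$G_S/H$. It acts on $V$ and $V^*(1)$ by the scalars $a^{2n-1}$ and $a^{3-2n}$, which
are distinct and different from $1$. Hence $H^1(G_S/H,V)$ and $H^1(G_S/H,V^*(1))$
vanish, and $z$ and $c$ restrict to non-zero homomorphisms on $H$.

The span of the pairs $(z(h),c(h))$, for $h\in H$, is a subrepresentation of
$V\oplus V^*(1)$. It is a direct sum because it is stable under $\sigma$, so by
irreducibility it is everything. If $k$ is the commutator of $h_1,h_2\in H$, then
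$z(k)=0$, $c(k)=0$ and
\[ \beta(k)=\langle z(h_2),c(h_1)\rangle-\langle z(h_1),c(h_2)\rangle . \]
So we can choose $k$ with $\beta(k)\ne0$. As a commutator in $H$, it fixes all
roots of unity and all $p$-power roots of rational numbers. Thus $k\tau$ has all
the properties of $\tau$ listed so far, and $\beta(k\tau)=\beta(k)+\beta(\tau)$. If
$\beta(\tau)=0$ we replace $\tau$ by $k\tau$.

\emph{Step 2: the auxiliary prime.} Fix $i\ge1$, and work modulo $p^i$. By
Chebotarev's theorem there is a prime $q\notin S$ with a Frobenius element as
close to $\tau$ as we like. We may therefore assume the following.
\begin{itemize}
\item $q\equiv1\bmod p^i$, and each $\ell\in S$ is a $p^i$-th power modulo $q$.
\item $P_q\equiv\det(1-\tau\mid V)$.
\item On a decomposition group at $q$ the cocycles $z$ and $c$ vanish, and $\beta$
is the unramified homomorphism sending $\Fr_q$ to $\beta(\tau)$.
\end{itemize}
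The subfield $F\subset\Q(\mu_q)$ of degree $p^i$ is then split. Put
$\Delta=\Gal(F/\Q)$ and choose an isomorphism $\chi:\Delta\to\Z/p^i$.

By Shapiro's lemma, $z_F$ is a class in $H^1(G_{S\cup\{q\}},T\otimes\Z[\Delta])$
with augmentation $P_qz$. Apply the ring homomorphism
$\Z[\Delta]\to(\Z/p^i)[\varepsilon]/(\varepsilon^2)$ given by
$g\mapsto1+\chi(g)\varepsilon$. After adding a coboundary we obtain a cocycle
$P_qz+\varepsilon y$, where the cochain $y$ satisfies $dy=-P_q\,\chi\cup z$.

\emph{Step 3: the sum of the invariants.} The cochain
\[ y\cup c-P_q\,\chi\cup\beta \]
is a $2$-cocycle with values in $(\OO/p^i)(1)$, so its local invariants add up to
zero. They vanish at the finite primes outside $S\cup\{q\}$, and the one at $\infty$
is killed by $2$.

At $\ell\in S$ the character $\chi$ is trivial. So $y$ is a local cocycle, whose
class is the reduction of an integral combination of localizations of conjugates
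of $z_F$. These are all orthogonal to $c$, so the invariant at $\ell$ is zero.

At $q$ the cocycle equals $-P_q\,\chi\cup\beta$. Since $\chi$ is totally ramified
and $\beta$ is unramified, its invariant is a unit times $P_q\beta(\tau)$. Therefore
\[ 2\det(1-\tau\mid V)\,\beta(\tau)\equiv0\pmod{p^i}. \]
The left-hand side is non-zero and independent of $i$. This is a contradiction.
\end{proof}

\begin{corollary}\label{span}
Suppose that $V$ has a non-zero Kato system, and that $n\ge3$ or $f$ has level
prime to $p$. Then $H^1(\Q_p,V)$ is spanned by the restrictions of motivic classes
in $H^1(F,V)$, for number fields $F\subset\Q_p$.
\end{corollary}

\begin{proof}
Let $\mathcal S\subset H^1(G_S,V)$ be the Selmer group with local conditions
$Z_\ell$. Its dual Selmer group vanishes by Proposition~\ref{recip}. The
Greenberg--Wiles formula \cite[Theorem~8.7.9]{NSW} then gives
\[ \dim\mathcal S=\sum_{\ell\in S}\bigl(\dim Z_\ell-\dim H^0(\Q_\ell,V)\bigr)
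   -\dim H^0(\mathbb R,V)=\dim Z_p-1 . \]
Since $0\ne z\in\mathcal S$, we get $\dim Z_p\ge2$.

We have $H^0(\Q_p,V^*(1))=0$. This follows from the Hodge--Tate weights if $n\ge3$,
and from the weights of the crystalline Frobenius if the level is prime to $p$. By
the local Euler characteristic formula $\dim H^1(\Q_p,V)=2$, so
$Z_p=H^1(\Q_p,V)$. Now apply Proposition~\ref{katomotivic} and Lemma~\ref{motivic}.
\end{proof}

\section{End of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main1} and of Theorem~\ref{main2}(1)]
Let $C$ belong to $X$. By Poincar\'e reducibility, correspondences exhibit
$H^1(\bar C,\Q_p)$ as a direct summand of a sum of copies of $H^1(\bar X,\Q_p)$. So
we may take $C=X_K$, and we may extend coefficients to $L$.

The representation $H^1(\bar X,L)$ is a direct sum of representations $V(f)$, with
$f$ as in Notation~\ref{forms}. Since $K/\Q_p$ is abelian, restriction gives
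\[ H^1(K,V(f)(n))=\bigoplus_\eta H^1(\Q_p,V(f)(n)\otimes\eta), \]
where $\eta$ runs through the characters of $\Gal(K/\Q_p)$. We fix one summand
$V(f)$ and one $\eta$, and show that the corresponding space is in the image of
$r_n$.

The character $\eta$ is the restriction of a product $\psi_0\theta$ of Dirichlet
characters, where $\psi_0$ has conductor prime to $p$ and $\theta$ has $p$-power
conductor. Let $f_0$ be the newform with $V(f_0)\cong V(f)\otimes\psi_0$. It is
again as in Notation~\ref{forms}, and its level is prime to $p$ if that of $f$ is.
Apply Theorem~\ref{main3} to $\bar f_0$ and $\kappa=x^{1-n}\theta^{-1}$, and then
(K3). We obtain a Dirichlet character $\psi_1$, equal to $\psi_0$ on $G_{\Q_p}$,
such that $V=V(f)(n)\otimes\psi_1\theta$ has a non-zero Kato system.

By Corollary~\ref{span}, the space $H^1(\Q_p,V)=H^1(\Q_p,V(f)(n)\otimes\eta)$ is
spanned by motivic classes over number fields $F_0\subset\Q_p$. Let $F$ be the
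compositum of $F_0$ and the field cut out by $\psi_1\theta$. Then $F\subset K$, and
over $F$ we have $V\cong V(f)(n)\subset H^1(\bar X,L)(n)$. By Lemma~\ref{motivic},
the restriction to $F$ of such a class lies in the image of the top map of
\eqref{diagram}. So its restriction to $K$ lies in the image of the bottom map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
There are finitely many pairs $(f,\eta)$. For each of them argue as above, with
$n\ge3$ and $\psi_1=\psi_0$, using (K2) in place of Theorem~\ref{main3} and (K3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torsion}]
The group in question is the motivic cohomology group
$H^3_{\mathcal M}(C,\Z(n))$. Since $n\ge2$, motivic and \'etale cohomology with
finite coefficients agree in degree $2$, by the Beilinson--Lichtenbaum theorem
\cite{Voe}. For each prime $\ell$ this gives an exact sequence
\[ H^2_{\mathcal M}(C,\Z(n))\otimes\Q_\ell/\Z_\ell\to H^2(C,\Q_\ell/\Z_\ell(n))
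   \to H^3_{\mathcal M}(C,\Z(n))[\ell^\infty]\to0 . \]
For $\ell=p$, the image of $H^2(C,\Q_p(n))$ has finite index in the middle group.
It lies in the image of the first map by Theorem~\ref{main1}, because
$H^2_{\mathcal M}(C,\Q(n))=\Kn(C)$. So the $p$-primary torsion is finite.

For $\ell\ne p$ the cohomology of $\bar C$ is unramified. By the Hochschild--Serre
spectral sequence, the order of the middle group divides the $\ell$-part of the
product of the numbers $\det(1-\Fr\mid W)$, where $W$ runs through
$H^1(\bar C,\Q_\ell(n))$, $H^1(\bar C,\Q_\ell(n-1))$ and two copies of
$\Q_\ell(n-1)$. By Weil's theorem this product is a non-zero rational number
independent of $\ell$. So the $\ell$-primary torsion is finite, and trivial for
almost all $\ell$.
\end{proof}

\end{document}
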